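\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{question}{Question}[section]

\newcommand{\N}{\mathbb{N}} \newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}} \newcommand{\finf}{\mathbb{F}_\infty}
\newcommand{\RR}{\mathcal{R}} \newcommand{\NR}{\mathcal{N}(\RR)}
\newcommand{\PP}{\mathcal{P}} \newcommand{\AAA}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}} \newcommand{\Tr}{\operatorname{Tr}}

\title{Greedy sofic approximations of treeable relations\footnote{AMS
Subject Classification: 37A20}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Elek and Lippner that treeable
equivalence relations are sofic, and hence satisfy Connes' Embedding
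Conjecture and the Measurable Determinant Conjecture. The finite models are
maximal graphs without short cycles whose edges obey a local matching rule.
\end{abstract}

\section{Introduction}
\subsection{Sofic relations and treeings}

We begin with the definitions. Let $X=\{0,1\}^{\N}$ carry a Borel probability
measure $\mu$; every standard probability space has this form. By a
\emph{relation} we mean a countable Borel equivalence relation on $X$
preserving $\mu$, considered up to invariant null sets. Let $\finf$ be the
free group on $\gamma_1,\gamma_2,\dots$, and let $W_r$ be the set of reduced
words of length at most $r$ in $\gamma_1^{\pm1},\dots,\gamma_r^{\pm1}$.

A finite \emph{$X$-set} is a finite set $Y$, with the uniform measure, in
which each $v\in Y$ has a label $x_v\in X$. A point of $X$ is its own label.
Given an action of $\finf$ on $X$ or on a finite $X$-set, the \emph{$r$-type}
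$\tau_r(y)$ of a point $y$ records two things for each $w\in W_r$: the first
$r$ digits of the label of $wy$, and whether $wy=y$.

\begin{defin}[\cite{EL}]
A measure-preserving action of $\finf$ on $X$ is sofic if there are actions
of $\finf$ on finite $X$-sets $Y_n$ such that, for every $r$, the
distribution of $\tau_r$ on $Y_n$ converges to its distribution on $X$. A
relation is sofic if it is the orbit relation of a sofic action.
\end{defin}

In \cite{EL} this is phrased with the labeled neighborhood $B_r^r(y)$, the
rooted graph on $W_ry$ with edges given by the first $r$ generators and with
$r$-digit labels. The definitions are the same, since $B^r_r(y)$ determines
$\tau_r(y)$ and is determined by $\tau_{2r+1}(y)$.

A relation is \emph{treeable} if its classes are the components of a Borel
forest. Free actions of free groups are the basic examples. By the
Feldman--Moore theorem \cite[Theorem 1.3]{KM}, every relation is the union of
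the graphs of a sequence of Borel involutions. Color each edge of the forest
by the index of the first involution that exchanges its endpoints. This
coloring is \emph{proper}: no vertex meets two edges of the same color. Let
$S_i$ exchange the endpoints of every edge of color $i$ and fix all other
points. The involutions $S_i$ preserve $\mu$ and generate the relation. We
call any sequence $(S_i)$ that comes in this way from a proper Borel edge
coloring of the forest a \emph{treeing}. This is the form in which
treeability is used in \cite{EL}.

\subsection{Results}

We reprove the main result of Elek and Lippner \cite{EL}. Every treeable
relation is sofic (Theorem \ref{tree}). Every sofic relation, and so every
treeable one, satisfies Connes' Embedding Conjecture (Theorem \ref{connes})
and the Measurable Determinant Conjecture of L\"uck, Sauer and Wegner
(Theorem \ref{det}).

Theorem \ref{tree} and its counterpart for unimodular random trees have
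several proofs. Following Bowen \cite{Bowen} and Elek \cite{Elek}, the proof
in \cite{EL} replaces the neighborhood statistics by a rational solution of a
linear system. It then matches vertices at random and estimates the number of
short cycles. Benjamini, Lyons and Schramm \cite{BLS} reduce the problem to
Bowen's theorem by constructing an invariant percolation. Bordenave and
Caputo \cite{BC} obtain graphs of large girth with prescribed neighborhoods
from a colored configuration model. Dykema, Kerr and Pichot \cite{DKP} use
free products of relations. The shortest earlier proof known to us is due to
P\u aunescu \cite{Pau}. It conjugates two embeddings of $L^\infty(X)$ in an
ultraproduct, tensors with a sofic approximation of $\finf$ to remove fixed
points, and locates the algebra of the relation inside a crossed product. A
further argument returns to the definition above.

Our observation is that a single maximality argument replaces all of these
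devices. Join compatible vertices, in any order, as long as this creates no
short cycle. When the process stops, any two compatible vertices still
waiting for an edge are close to each other, and it follows that only
boundedly many vertices are waiting. No equations have to be solved, and no
randomness, ultraproduct or approximation of the free group is needed. We also
get models of every size $N$, with error $O(1/N)$ at each fixed radius.

The compatibility rule is that of \cite{Bowen,EL}. The use of maximal graphs
of large girth goes back to the construction of regular graphs by Erd\H os and
Sachs \cite{ErS}; since a few defects are harmless here, we do not need their
edge-switching step. We have not found this combination in the literature.
Sections \ref{alg}--\ref{detsec} are a condensed form of the approximation
method of \cite{Luck,ESz,LSW,EL}. We include them so that no result of
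\cite{EL} has to be quoted.

\section{Treeable relations}

\begin{theorem}\label{tree}
If $(S_i)$ is a treeing, then the action of $\finf$ given by
$\gamma_ix=S_ix$ is sofic. In particular, every treeable relation is sofic.
\end{theorem}

\begin{proof}
Fix $r\ge1$. For each $N$ we construct an action on an $N$-element $X$-set
whose distribution of $r$-types is within $O(1/N)$ of that on $X$, in total
variation. Implied constants may depend on $r$ but not on $N$. Since an
$r$-type determines the types of smaller radius, the theorem follows on
letting $r\to\infty$ and taking $N$ large in terms of $r$.

\medskip\noindent\emph{The graph.}
Let $c(x)$ consist of the first $r$ digits of $x$ and the set
$\{i\le r: S_ix=x\}$, and put
\[ t(x)=\big(c(wx)\big)_{w\in W_r}. \]
For $i\le r$, let $\PP_i$ be the finite partition of $\{x:S_ix\ne x\}$
according to the value of the pair $(t(x),t(S_ix))$. The involution $S_i$
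reverses this pair, so it permutes the cells of $\PP_i$.

Let $Y$ have $N$ elements. Choose labels $x_v\in X$ so that the sets
$Y_A=\{v\in Y:x_v\in A\}$ satisfy
\begin{equation}\label{round}
|Y_A|=N\mu(A)+O(1)
\end{equation}
whenever $A$ is a cell of some $\PP_i$ or a level set of $\tau_r$. To do so,
round $N\mu(B)$ up or down for each atom $B$ of the finite algebra that these
sets generate, keeping the total equal to $N$.

Consider the simple graphs on $Y$, properly edge-colored by $1,\dots,r$, in
which
\begin{itemize}
\item each edge of color $i$ joins $Y_A$ to $Y_{S_iA}$ for some $A\in\PP_i$;
\item there is no cycle of length at most $r$.
\end{itemize}
The graph with no edges is one of them. Let $G$ be one to which no edge can
be added. Let $\gamma_i$ act on $Y$ by exchanging the endpoints of every edge
of color $i$ and fixing all other vertices. The degrees of $G$ are at most
$r$, so its balls of radius $r$ have $O(1)$ vertices.

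\medskip\noindent\emph{There are few defects.}
Call $v$ a \emph{defect} if, for some $i\le r$, we have $S_ix_v\ne x_v$ but
$v$ meets no edge of color $i$. Fix $i$ and $A\in\PP_i$. Let $D\subset Y_A$
and $D'\subset Y_{S_iA}$ consist of the vertices that meet no edge of color
$i$. If $D'$ contains a vertex $v$, then every $u\in D$ is within distance $r$
of $v$, since otherwise the edge $uv$ could be added with color $i$. If $D'$
is empty, then $\gamma_i$ is a bijection from $Y_A\setminus D$ to $Y_{S_iA}$.
Then $|D|=|Y_A|-|Y_{S_iA}|$, which is $O(1)$ by \eqref{round} because
$\mu(S_iA)=\mu(A)$. In both cases $|D|=O(1)$. Summing over $i$ and $A$, we
find that there are $O(1)$ defects. Hence only $O(1)$ vertices are within
distance $r$ of a defect.

\medskip\noindent\emph{The other vertices have the right type.}
By \eqref{round}, it remains to show that $\tau_r(v)=\tau_r(x_v)$ if there is
no defect within distance $r$ of $v$. When $u$ is not a defect, the rule for
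edges gives, for every $i\le r$,
\begin{equation}\label{step}
t(x_{\gamma_iu})=t(S_ix_u),\qquad\qquad \gamma_iu=u\iff S_ix_u=x_u .
\end{equation}
Recall that $\gamma_i^{-1}$ acts as $\gamma_i$ on both $X$ and $Y$. Write
$w\in W_r$ as a product of letters $s_k\cdots s_1$. The first part of
\eqref{step} lets us move the letters into the subscript one at a time:
\[
c(s_k\cdots s_1x_v)=c(s_k\cdots s_2\,x_{s_1v})=\dots=c(x_{s_k\cdots s_1v}).
\]
In particular, $wx_v$ and the label of $wv$ have the same first $r$ digits.

The same identity holds for each of the words $s_j\cdots s_1$. By the second
part of \eqref{step}, the walks that $w$ traces from $x_v$ and from $v$
therefore stand still at the same steps. Omit these steps. We are left with
two walks of length at most $r$ with the same sequence of colors, one in the
forest and one in $G$. Each runs inside a properly colored tree, as neither
graph has a cycle of length at most $r$. A walk in such a tree is closed
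exactly when its color sequence can be erased by repeatedly deleting two
adjacent equal colors. Thus $wv=v$ if and only if $wx_v=x_v$, and
$\tau_r(v)=\tau_r(x_v)$.
\end{proof}

\section{The von Neumann algebra of a sofic relation}\label{alg}

The groupoid ring $\C\RR$ of a relation $\RR$ consists of the bounded Borel
kernels $K:\RR\to\C$ with a bounded number of nonzero entries in each row and
column, modulo null sets \cite{FM,LSW}. Products and adjoints are formed as
for matrices, and $\Z\RR$ is the subring of integer-valued kernels. Put
\[ \tr K=\int_X K(x,x)\,d\mu(x),\qquad
\|K\|_2^2=\tr K^*K=\int_X\sum_{y}|K(y,x)|^2\,d\mu(x). \]
The von Neumann algebra $\NR$ is the weak closure of $\C\RR$ in the GNS
representation of $\tr$.

From now on $\RR$ is the orbit relation of a sofic action, with approximating
$X$-sets $Y_n$. For $w\in\finf$, let $u_w$ be the indicator of
$\{(wx,x):x\in X\}$. We view functions on $X$ as diagonal kernels and write
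$e_k$ for the $k$-th digit. The same formulas define permutation matrices
$u_w$ and diagonal matrices $e_k$ indexed by $Y_n$. For such matrices $\tr$
denotes the normalized trace.

By a \emph{polynomial} we mean a formal polynomial $P$ in the noncommuting
symbols $u_w$ and $e_k$, with the involution $u_w^*=u_{w^{-1}}$, $e_k^*=e_k$.
Substitution gives $*$-homomorphisms $P\mapsto P(X)\in\C\RR$ and
$P\mapsto P(Y_n)$. The operator norms of $P(X)$ and $P(Y_n)$ are at most the
sum of the absolute values of the coefficients of $P$.

\begin{lemma}\label{trace}
For every polynomial $P$ we have $\tr P(Y_n)\to\tr P(X)$.
\end{lemma}

\begin{proof}
We may assume that $P$ is a monomial. Let $w$ be the product of the group
elements occurring in it. The diagonal entry at a point $y$ is $1$ if $wy=y$
and certain digits of the labels of certain translates of $y$ equal $1$.
Otherwise it is $0$. For large $r$ this is a function of $\tau_r(y)$, and it
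is the same function on $X$ and on $Y_n$.
\end{proof}

\begin{lemma}\label{dense}
Every $K\in\C\RR$ is a $\|\cdot\|_2$-limit of elements $P(X)$. If
$K\in\Z\RR$, the polynomials can be taken with integer coefficients.
\end{lemma}

\begin{proof}
Enumerate $\finf$ as $w_1,w_2,\dots$. Put $f_j(x)=K(w_jx,x)$ if
$w_jx\ne w_lx$ for all $l<j$, and $f_j(x)=0$ otherwise. Then
$K=\sum_ju_{w_j}f_j$. The terms have disjoint supports, so the sum converges
in $\|\cdot\|_2$. As $\|u_wf\|_2=\|f\|_2$, it suffices to approximate each
$f_j$. Borel sets can be approximated in measure by finite unions of
cylinders. Hence $f_j$ is an $L^2$-limit of linear combinations of indicators
of cylinders, with integer coefficients if $f_j$ is integer-valued. The
indicator of a cylinder is a product of factors $e_k$ and $1-e_k$.
\end{proof}

\section{Connes' Embedding Conjecture}

Let $R$ be the hyperfinite II$_1$ factor and $\omega$ a free ultrafilter on
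$\N$. The ultrapower $R^\omega$ is the algebra of norm-bounded sequences in
$R$ modulo those with $\lim_\omega\|a_n\|_2=0$. Its trace is
$\lim_\omega\tr a_n$. For $\RR$, the conjecture is the following statement.

\begin{theorem}\label{connes}
If $\RR$ is sofic, then $\NR$ has a trace-preserving embedding into
$R^\omega$.
\end{theorem}

\begin{proof}
View each matrix algebra as a unital subalgebra of $R$, and put
$\Phi(P)=(P(Y_n))_n\in R^\omega$. This is a $*$-homomorphism, and
$\tr\Phi(P)=\tr P(X)$ by Lemma \ref{trace}. Applied to $P^*P$, this gives
$\|\Phi(P)\|_2=\|P(X)\|_2$. So $P(X)\mapsto\Phi(P)$ is a well-defined
trace-preserving $*$-isomorphism from the algebra $\AAA$ of all $P(X)$ onto a
subalgebra of $R^\omega$.

In a von Neumann algebra with a faithful normal tracial state, the weak
closure of a unital $*$-subalgebra equals its $\|\cdot\|_2$-closure, and is
canonically isomorphic to its weak closure in its own GNS representation.
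Thus our map extends to the weak closure of $\AAA$, which is $\NR$ by Lemma
\ref{dense}.
\end{proof}

\section{The Measurable Determinant Conjecture}\label{detsec}

Let $A$ be a $d\times d'$ matrix over a von Neumann algebra with a faithful
normal tracial state $\tr$. Write $\Tr$ for the sum of the traces of the
diagonal entries of a square matrix. Let $\nu_A$ be the spectral measure of
$AA^*$ with respect to $\Tr$. It has mass $d$ and first moment
$\|A\|_2^2=\Tr AA^*$. The Fuglede--Kadison determinant is
\[ \det A=\exp\Big(\frac12\int_{(0,\infty)}\log\lambda\;d\nu_A(\lambda)\Big).\]
The conjecture of \cite{LSW} asserts that $\det A\ge1$ for every matrix $A$
over $\Z\RR$. We use the familiar upper semicontinuity of the determinant.

\begin{lemma}\label{usc}
Let $A_n$ and $A$ be $d\times d'$ matrices, possibly over different algebras.
If $\nu_{A_n}\to\nu_A$ weakly, $\sup_n\|A_n\|_2<\infty$ and $\det A_n\ge1$
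for all $n$, then $\det A\ge1$.
\end{lemma}

\begin{proof}
For $k\ge1$ put $g_k(\lambda)=\min(1,k\lambda)\log\lambda$ and $g_k(0)=0$.
These functions are continuous on $[0,\infty)$, and on $(0,\infty)$ they
decrease to $\log\lambda$. In particular $\int g_k\,d\nu_{A_n}\ge0$. Since
$g_k(\lambda)=o(\lambda)$ at infinity and the first moments are bounded, weak
convergence gives $\int g_k\,d\nu_A\ge0$. Let $k\to\infty$ and use monotone
convergence.
\end{proof}

\begin{theorem}\label{det}
If $\RR$ is sofic, then $\det A\ge1$ for every $d\times d'$ matrix $A$ over
$\Z\RR$.
\end{theorem}

\begin{proof}
Suppose first that $A=P(X)$, where $P$ is a matrix of polynomials with integer
coefficients. Then $A_n=P(Y_n)$ is a finite integer matrix. The product of the
nonzero eigenvalues of $A_nA_n^*$ is positive and is, up to sign, a
coefficient of its characteristic polynomial. Hence $\det A_n\ge1$. The
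measures $\nu_{A_n}$ and $\nu_A$ are supported in a common bounded interval,
and the moments converge by Lemma \ref{trace}. Thus $\nu_{A_n}\to\nu_A$
weakly, and Lemma \ref{usc} gives $\det A\ge1$.

For general $A$, Lemma \ref{dense} provides matrices $A_n=P_n(X)$ of the kind
just treated with $\|A_n-A\|_2\to0$. Put $B_n=A_nA_n^*$ and $B=AA^*$. For
real $s$, the identity
\[ e^{isB_n}-e^{isB}=is\int_0^1e^{isqB_n}(B_n-B)e^{is(1-q)B}\,dq \]
and the Cauchy--Schwarz inequality give
\[ |\Tr e^{isB_n}-\Tr e^{isB}|\le |s|\Tr|B_n-B|
\le|s|\,(\|A_n\|_2+\|A\|_2)\,\|A_n-A\|_2\to0 . \]
By L\'evy's continuity theorem $\nu_{A_n}\to\nu_A$ weakly, and Lemma
\ref{usc} applies again.
\end{proof}

\section{Conclusion}

Theorems \ref{tree}--\ref{det} establish both conjectures for every treeable
relation, with no assumption of ergodicity, bounded degree or finite
generation. This includes all free measure-preserving actions of countable
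free groups. Some hypothesis on the relation is necessary: non-sofic
relations exist \cite{BCLV,BCV}, and so do relations whose von Neumann algebra
does not embed into $R^\omega$ \cite{Man}. In the positive direction, Ishikura
\cite{Ish} proved that relations generated by locally finite planar Borel
graphs are sofic, by applying Theorem \ref{tree} to treeable covers.

\begin{question}
Can sofic approximations of planar Borel graphs be obtained directly from a
maximality argument?
\end{question}

\end{document}
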